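\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vds}{\breve{p}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\curv}{\operatorname{curv}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\hCW}{\widehat{CW}}
\newcommand{\hCCS}{\widehat{CCS}}

\begin{document}

\title[Cheeger-Chern-Simons characters]{Cheeger-Chern-Simons characters without universal connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 53C08, Secondary 57R20}
\keywords{Relative differential character, Cheeger-Simons character, Chern-Simons form, Borel construction}

\begin{abstract}
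We give a short proof of Becker's theorem that the Cheeger-Simons character of a principal bundle with connection has a unique natural section along the bundle projection whose covariant derivative is the Chern-Simons form.

On a single bundle, the sections with this covariant derivative form a torsor for a group that depends only on homology.
On a highly connected finite dimensional bundle, with any connection, there is just one.
A zigzag of four bundle maps carries it to every other bundle.
Neither universal connections nor smooth classifying maps are needed.

The proof covers all Lie groups with finitely many components, all degrees, and Banach and Fr\'echet base manifolds.
It also determines the characteristic class of the section.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

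This article concerns the foundations of \emph{Cheeger-Chern-Simons theory}, which expresses Chern-Simons invariants of manifolds with boundary in terms of differential characters.

An invariant polynomial of degree $k$ and a matching integral characteristic class attach two classical secondary invariants to a principal $G$-bundle with connection $\pi:(P,\theta)\to X$.
One is the Chern-Simons form $CS_\theta$ on the total space \cite{CS74}.
The other is the Cheeger-Simons character $\hCW_\theta$ on the base \cite{CS85}.
Becker \cite[Thm.~2.2]{B16} proved that they are the two parts of a unique natural relative differential character $\hCCS_\theta\in\widehat H^{2k}(\pi;\Z)$, the \emph{Cheeger-Chern-Simons character}.
This theorem is the basis of his treatment of transgression, differential trivializations and differential String classes.

Becker's proof follows the method of Cheeger and Simons.
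It takes place on an infinite dimensional smooth model of $EG\to BG$, equipped with a universal connection in the sense of Narasimhan and Ramanan \cite{NR}.
A first proposition shows that the Chern-Weil and Chern-Simons forms together have integral relative periods and represent the correct class.
The vanishing of $H^{\mathrm{odd}}(BG;\R)$ and an exact sequence of Brightwell and Turner \cite{BT06} then single out a universal relative character.
Finally, this character is pulled back along a connection preserving classifying map.
Such maps are not unique, so one also needs to know that the choice does not matter.

We replace all this by two elementary steps.
First, the form $CS_\theta$ and the character $\hCW_\theta$ prescribe the desired homomorphism on a subgroup of the relative cycles, with quotient
\[
N(P)=\ker\big(\pi_*:H_{2k-2}(P)\to H_{2k-2}(X)\big).
\]
Hence solutions always exist, and they form a torsor for $\Hom(N(P),\R/\Z)$.
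In particular, they can be moved in \emph{both} directions along a connection preserving bundle map which is a homology isomorphism in low degrees.
Second, we fix one finite dimensional bundle with highly connected total space $E$ and an \emph{arbitrary} connection.
It carries exactly one solution.
We move this solution to $P$ through the maps
\[
P\longleftarrow P\times E\longrightarrow \R\times P\times E\longleftarrow P\times E\longrightarrow E,
\]
where the middle term interpolates between the two connections.
The diagram is functorial in $P$, so it gives existence, naturality and uniqueness at once.

The character $\hCW_\theta$ is part of the statement of the theorem, and we use only its defining properties.
Its classical construction does rely on universal connections.
To show that they have not merely been moved into this input, we also derive the Cheeger-Simons theorem from the same diagram.
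The vanishing of $H^{\mathrm{odd}}(BG;\R)$ enters only there, and only for the uniqueness of $\hCW_\theta$.

The ingredients have a long history.
Passing from $P$ to $E$ through $P\times E$ is Borel's mixing construction \cite{Bo60}.
Highly connected bundles and linear interpolation of connections appear already in \cite{CS74,CS85}.
Our first step is a direct form of facts about sections of characters due to B\"ar and Becker \cite{BB14}, combined with an identity from \cite[Prop.~2.8]{CS85}; we prove what we need of both.
For the absolute character $\hCW_\theta$, several ways around the Narasimhan-Ramanan theorem are known.
Dupont, Hain and Zucker \cite{DHZ} use a more canonical kind of universal connection.
Bunke \cite{Bu12} works with approximations of classifying spaces by manifolds and the homotopy formula, which is closest in spirit to our second step.
One can also use the stack of bundles with connection \cite{FH13,BNV16,R16,ADH21}, at the price of the homotopy theory of sheaves.
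The contribution of the present article is the combination of the two steps above into a proof of the relative theorem.

Section~\ref{sec:CCS} fixes notation and proves Becker's theorem; the two steps and the conclusion make up Section~\ref{sec:proof}.
Section~\ref{sec:CS} treats the Cheeger-Simons character.
Two appendices collect standard material on differential characters and smooth singular homology.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cheeger-Chern-Simons characters}\label{sec:CCS}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We fix a Lie group $G$ with finitely many components, an integer $k\geq1$ and a pair $(\lambda,u)\in K^{2k}(G;\Z)$.
This means that $\lambda$ is an invariant polynomial of degree $k$ whose universal Chern-Weil class is the real image of $u\in H^{2k}(BG;\Z)$.
The pair is omitted from the notation.

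We work in any one of three classes of manifolds: finite dimensional, Banach or Fr\'echet.
The proofs are the same in each case.
Chains are smooth singular chains with integer coefficients, and they compute the usual homology (Appendix~\ref{app:homology}).
Characters take values in $\R/\Z\cong\mathrm U(1)$, and equations between their values and integrals are read modulo $\Z$.
The definitions are recalled in Appendix~\ref{app:characters}.

\subsection{The classical constructions}

\subsubsection{Bundles and characteristic classes}
As in \cite{B16}, principal bundles are taken to have continuous classifying maps, which is automatic over a paracompact base.
This serves only to define characteristic classes.
Since $EG$ is contractible, $u$ has a unique preimage $\tilde u$ in the mapping cone cohomology of $EG\to BG$.
For a bundle $\pi:P\to X$, a continuous equivariant map $P\to EG$ is unique up to equivariant homotopy.
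Pulling back gives natural classes
\[
\tilde u(P)\in H^{2k}(\pi;\Z),\qquad u(P)\in H^{2k}(X;\Z),
\]
and the first maps to the second.

A \emph{morphism} $F:(P',\theta')\to(P,\theta)$ of bundles with connection is a smooth equivariant map with $F^*\theta=\theta'$.
We write $f:X'\to X$ for the map of bases.
Thus $F$ identifies $(P',\theta')$ with $f^*(P,\theta)$, and naturality under pull-back means compatibility with all morphisms.

\subsubsection{A highly connected bundle}\label{sec:E}
We fix a finite dimensional principal $G$-bundle $\pi_E:E\to B$ with $2k$-connected total space, and any connection $\Theta$ on it.

Here is the standard example.
There is a compact subgroup $K\subset G$ with $K\backslash G$ diffeomorphic to a Euclidean space \cite[Ch.~XV.3]{H65}.
Embed $K$ in some $\mathrm O(r)$.
Then $K$ acts freely on the Stiefel manifold $V$ of orthonormal $r$-frames in $\R^{r+2k+1}$, which is $2k$-connected \cite[Ex.~4.53]{Ha02}.
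Put $E:=V\times_KG$ and $B:=V/K$.
The space $E$ fibers over $K\backslash G$ with fiber $V$, so it is $2k$-connected.

\subsubsection{The Chern-Weil and Chern-Simons forms}
Let $CW_\theta\in\Omega^{2k}(X)$ be the result of applying $\lambda$ to the curvature of $\theta$.
The bundle $\pi^*P\to P$ is trivialized by its tautological section; let $\theta_{\mathrm{taut}}$ be the corresponding trivial connection.
On $\R\times\pi^*P\to\R\times P$ consider the connection
\[
\eta:=(1-\tau)\,\theta_{\mathrm{taut}}+\tau\,\pi^*\theta,\qquad\tau\in\R .
\]
The Chern-Simons form $CS_\theta\in\Omega^{2k-1}(P)$ is the integral of $CW_\eta$ over $0\leq\tau\leq1$.
That is,
\begin{equation}\label{eq:CS}
\int_wCS_\theta=\int_{[0,1]\times w}CW_\eta\qquad\text{for all }w\in C_{2k-1}(P).
\end{equation}
Both forms are natural.

\subsubsection{The Cheeger-Simons character}
By \cite[Thm.~2.2]{CS85}, or by Proposition~\ref{prop:CS} below, there is a unique natural family $\hCW_\theta\in\widehat H^{2k}(X;\Z)$ with curvature $CW_\theta$ and characteristic class $u(P)$.
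It satisfies
\begin{equation}\label{eq:identity}
\hCW_\theta(\pi_*w)=\int_wCS_\theta\qquad\text{for all cycles }w\in Z_{2k-1}(P).
\end{equation}
Indeed, by \eqref{eq:CS} the right hand side equals $\hCW_\eta(\{1\}\times w)-\hCW_\eta(\{0\}\times w)$.
At $\tau=1$ the bundle with connection is $\pi^*(P,\theta)$, so the first term is $\hCW_\theta(\pi_*w)$.
At $\tau=0$ it is pulled back from a point.
There all $(2k-1)$-cycles bound and all $2k$-forms vanish, so the second term is zero.

\subsection{The relative construction}\label{sec:proof}

\subsubsection{Sections on a single bundle}
Let $\Gamma(P,\theta)$ be the set of all $h\in\widehat H^{2k}(\pi;\Z)$ with
\[
(\curv,\cov)(h)=(CW_\theta,CS_\theta)\qquad\text{and}\qquad\vds_\pi(h)=\hCW_\theta .
\]
The prescribed data are natural, so pull-back makes $\Gamma$ a contravariant functor.
Recall that $N(P)$ denotes the kernel of $\pi_*:H_{2k-2}(P)\to H_{2k-2}(X)$.

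\begin{prop}[Sections]\label{prop:torsor}
The set $\Gamma(P,\theta)$ is a nonempty torsor for the group $\Hom(N(P),\R/\Z)$.
The action is compatible with pull-back by morphisms.
\end{prop}

\begin{proof}
The group $Z_{2k-1}(\pi)$ consists of the pairs $(s,t)\in C_{2k-1}(X)\oplus Z_{2k-2}(P)$ with $\partial s+\pi_*t=0$.
Thus $(s,t)\mapsto[t]$ maps it onto $N(P)$.
The kernel is
\[
D:=\big\{(z+\pi_*w,-\partial w)\;\big|\;z\in Z_{2k-1}(X),\ w\in C_{2k-1}(P)\big\},
\]
for if $t=-\partial w$, then $z:=s-\pi_*w$ is a cycle.

Relative boundaries have the form $(\partial v+\pi_*w,-\partial w)$, and $\hCW_\theta(\partial v)=\int_vCW_\theta$.
Hence a homomorphism $h:Z_{2k-1}(\pi)\to\R/\Z$ belongs to $\Gamma(P,\theta)$ if and only if its restriction to $D$ is given by
\begin{equation}\label{eq:onD}
h(z+\pi_*w,-\partial w)=\hCW_\theta(z)+\int_wCS_\theta .
\end{equation}
This formula does define a homomorphism on $D$.
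Namely, if $(z+\pi_*w,-\partial w)=0$, then $w$ is a cycle and $z=-\pi_*w$, so the right hand side vanishes by \eqref{eq:identity}.

Since $\R/\Z$ is divisible, this homomorphism extends to $Z_{2k-1}(\pi)$.
The extensions form a torsor for the group of homomorphisms from $Z_{2k-1}(\pi)/D\cong N(P)$ to $\R/\Z$.
The last assertion holds because the map $(s,t)\mapsto[t]$ is natural.
\end{proof}

\subsubsection{Transfer between bundles}
Call a morphism $F$ an \emph{equivalence} if both $F$ and $f$ induce isomorphisms on $H_j$ for $j\leq2k$.
Let $S$ be a contravariant functor from bundles with connection to sets.
A \emph{natural element} of $S$ is a family $h_\theta\in S(P,\theta)$ such that $F^*h_\theta=h_{\theta'}$ for every morphism $F:(P',\theta')\to(P,\theta)$.

\begin{lem}[Transfer]\label{lem:transfer}
Suppose that $S$ takes equivalences to bijections.
\begin{enumerate}
\item[(i)] Two natural elements of $S$ which agree on $(E,\Theta)$ are equal.
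\item[(ii)] If $S(E,\Theta)$ is nonempty, then $S$ has a natural element.
\end{enumerate}
\end{lem}

\begin{proof}
Given $(P,\theta)$, let $G$ act diagonally on $Q:=P\times E$.
The quotient $Y:=Q/G$ is the associated bundle over $X$ with fiber $E$.
The map $Q\to Y$ is a principal $G$-bundle, namely the pull-back of $P$ to $Y$.
The projections $p:Q\to P$ and $q:Q\to E$ are equivariant, so $p^*\theta$ and $q^*\Theta$ are connections on $Q$.
Equip $\R\times Q\to\R\times Y$ with the connection $\bar\theta:=(1-\tau)\,p^*\theta+\tau\,q^*\Theta$.
With $i_0$ and $i_1$ the inclusions at $\tau=0$ and $\tau=1$, we have morphisms
\begin{equation}\label{eq:zigzag}
(P,\theta)\xleftarrow{\;p\;}(Q,p^*\theta)\xrightarrow{\;i_0\;}(\R\times Q,\bar\theta)
\xleftarrow{\;i_1\;}(Q,q^*\Theta)\xrightarrow{\;q\;}(E,\Theta).
\end{equation}

Clearly $i_0$ and $i_1$ are equivalences.
The maps $Q\to P$ and $Y\to X$ are fiber bundles with $2k$-connected fiber.
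They are therefore bijective on $\pi_j$ for $j\leq2k$ and surjective on $\pi_{2k+1}$.
By Whitehead's theorem \cite[Thm.~7.5.9]{Sp66}, such maps are isomorphisms on $H_j$ for $j\leq2k$.
So $p$ is an equivalence as well, and we may define
\[
T_\theta:=(p^*)^{-1}\circ i_0^*\circ(i_1^*)^{-1}\circ q^*:\;S(E,\Theta)\to S(P,\theta).
\]

Every natural element satisfies $h_\theta=T_\theta(h_\Theta)$.
This proves (i).

Now let $F:(P',\theta')\to(P,\theta)$ be a morphism.
The morphisms $F$, $F\times\id_E$, $\id_\R\times F\times\id_E$, $F\times\id_E$ and $\id_E$ map the diagram \eqref{eq:zigzag} for $P'$ to the one for $P$, and all four squares commute.
Hence $F^*\circ T_\theta=T_{\theta'}$.
So for any $e\in S(E,\Theta)$ the family $T_\theta(e)$ is a natural element.
This proves (ii).
\end{proof}

\subsubsection{The natural section}
We now obtain \cite[Thm.~2.2]{B16}.

\begin{thm}[Becker]\label{thm:CCS}
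Suppose that the Lie group $G$ has finitely many components and that $(\lambda,u)\in K^{2k}(G;\Z)$.
There is exactly one way to assign to every principal $G$-bundle with connection $\pi:(P,\theta)\to X$ a character $\hCCS_\theta\in\widehat H^{2k}(\pi;\Z)$ so that
\begin{align}
(\curv,\cov)(\hCCS_\theta)&=(CW_\theta,CS_\theta),\label{eq:1}\\
\vds_\pi(\hCCS_\theta)&=\hCW_\theta,\label{eq:2}\\
F^*\hCCS_\theta&=\hCCS_{F^*\theta}\quad\text{for every morphism $F$}.\label{eq:3}
\end{align}
Its characteristic class is
\begin{equation}\label{eq:4}
c(\hCCS_\theta)=\tilde u(P).
\end{equation}
\end{thm}

\begin{proof}
Conditions \eqref{eq:1}--\eqref{eq:3} say that $\hCCS$ is a natural element of $\Gamma$.
An equivalence induces an isomorphism $N(P')\to N(P)$.
An equivariant map of nonempty torsors over a group isomorphism is bijective.
So by Proposition~\ref{prop:torsor}, the functor $\Gamma$ takes equivalences to bijections.
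Moreover $N(E)=0$: for $k\geq2$ because $H_{2k-2}(E)=0$, and for $k=1$ because $E$ is connected.
Thus $\Gamma(E,\Theta)$ has exactly one element, and Lemma~\ref{lem:transfer} gives uniqueness and existence.

Both sides of \eqref{eq:4} are natural elements of the functor $(P,\theta)\mapsto H^{2k}(\pi;\Z)$.
This functor takes equivalences to bijections, by the universal coefficient theorem and the five lemma applied to
\[
H^{2k-1}(X)\to H^{2k-1}(P)\to H^{2k}(\pi)\to H^{2k}(X)\to H^{2k}(P).
\]
For $P=E$, both sides map to $u(E)\in H^{2k}(B;\Z)$ by \eqref{eq:2}.
They are then equal, since $H^{2k-1}(E;\Z)=0$.
By Lemma~\ref{lem:transfer}(i), they are equal for every bundle.
\end{proof}

\begin{rem}
By \eqref{eq:1} and \eqref{eq:4}, the pair $(CW_\theta,CS_\theta)$ has integral relative periods and represents the real image of $\tilde u(P)$.
This is \cite[Prop.~2.1]{B16}, which here is a consequence of the theorem.
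Equations \eqref{eq:1}, \eqref{eq:2} and \eqref{eq:4} also give the commutative diagram in the statement of \cite[Thm.~2.2]{B16}.
\end{rem}

\begin{rem}[Evaluation]
Let $(s,t)\in Z_{2k-1}(\pi)$.
Suppose that $F$ is a morphism from $(P,\theta)$ to a bundle $\pi_1:(P_1,\theta_1)\to X_1$ in which $F_*t=-\partial w$ for some chain $w$.
Then \eqref{eq:3} and \eqref{eq:onD} yield
\[
\hCCS_\theta(s,t)=\hCW_{\theta_1}(f_*s-\pi_{1*}w)+\int_wCS_{\theta_1}.
\]
In particular, the right hand side depends on neither $F$ nor $w$.
\end{rem}

\begin{rem}[The role of naturality]
Conditions \eqref{eq:1} and \eqref{eq:2} alone determine the character on a given bundle precisely when $N(P)=0$.
This holds in the case relevant to String structures, $k=2$ and $G=\mathrm{Spin}_n$ with $n\geq3$, since the fiber of $\pi$ is then $2$-connected.
It fails for $k=2$ and the $2$-torus, regarded as a bundle over a point.
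\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cheeger-Simons characters}\label{sec:CS}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A reader who takes $\hCW_\theta$ as given, as is done in \cite{B16}, does not need this section.
We include it to show that this character, too, is available without universal connections, in all three classes of manifolds.
There is no circularity, since Lemma~\ref{lem:transfer} does not involve characters.

\begin{prop}[Cheeger-Simons]\label{prop:CS}
There is a unique natural family of characters $\hCW_\theta\in\widehat H^{2k}(X;\Z)$ with curvature $CW_\theta$ and characteristic class $u(P)$.
\end{prop}

\begin{proof}
The classes $[CW_\theta]$ and $u(P)_\R$ are natural elements of $(P,\theta)\mapsto H^{2k}(X;\R)$.
They agree on the finite dimensional bundle $E$ by the definition of $K^{2k}(G;\Z)$, and hence on all bundles by Lemma~\ref{lem:transfer}(i).
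So by \eqref{eq:sequence}, the set $S(P,\theta)$ of characters with the required curvature and class is a nonempty torsor for $H^{2k-1}(X;\R)/H^{2k-1}(X;\Z)_\R$, compatibly with pull-back.
Thus $S$ takes equivalences to bijections, and it has a natural element by Lemma~\ref{lem:transfer}(ii).

With the bundle constructed in Section~\ref{sec:E}, the classifying map $B\to BK$ has the $2k$-connected homotopy fiber $V$.
The odd real cohomology of the classifying space of a compact Lie group vanishes \cite{Bo53}.
Hence $H^{2k-1}(B;\R)=0$, the set $S(E,\Theta)$ has one element, and uniqueness follows from Lemma~\ref{lem:transfer}(i).
\end{proof}

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Differential characters}\label{app:characters}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We use the definitions of \cite{CS85,BT06}, with the degrees and signs of \cite{B16}.
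The mapping cone complex of a smooth map $\varphi:A\to X$ is
\[
C_n(\varphi):=C_n(X)\oplus C_{n-1}(A),\qquad\partial_\varphi(v,w):=(\partial v+\varphi_*w,-\partial w).
\]
Its cycles are denoted $Z_n(\varphi)$ and its integral cohomology $H^n(\varphi;\Z)$.
For $n\geq2$, a \emph{relative differential character} $h\in\widehat H^n(\varphi;\Z)$ is a homomorphism $h:Z_{n-1}(\varphi)\to\R/\Z$ for which there are forms $\omega\in\Omega^n(X)$ and $\vartheta\in\Omega^{n-1}(A)$ with
\[
h(\partial_\varphi(v,w))=\int_v\omega+\int_w\vartheta\qquad\text{for all }(v,w)\in C_n(\varphi).
\]
These forms are determined by $h$.
They are its \emph{curvature} $\curv(h):=\omega$ and its \emph{covariant derivative} $\cov(h):=\vartheta$.
Choose a real cochain $b$ which reduces to $h$ on cycles.
Then $(\omega,\vartheta)-\delta b$ is an integral cocycle.
Its class $c(h)\in H^n(\varphi;\Z)$ is independent of $b$ and is called the \emph{characteristic class}.

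For $A=\emptyset$ one gets the group $\widehat H^n(X;\Z)$ of absolute characters.
The map $\vds_\varphi:\widehat H^n(\varphi;\Z)\to\widehat H^n(X;\Z)$ is defined by $\vds_\varphi(h)(z):=h(z,0)$, and $h$ is called a \emph{section} of $\vds_\varphi(h)$ along $\varphi$.
The class $c(\vds_\varphi(h))$ is the image of $c(h)$ in $H^n(X;\Z)$.
Pull-back by a bundle morphism is given by $(F^*h)(s,t):=h(f_*s,F_*t)$.
It commutes with $\curv$, $\cov$, $c$ and $\vds$.

Section~\ref{sec:CS} uses the natural exact sequence \cite[Thm.~1.1]{CS85}
\begin{equation}\label{eq:sequence}
0\to\frac{H^{n-1}(X;\R)}{H^{n-1}(X;\Z)_\R}\to\widehat H^n(X;\Z)\xrightarrow{(\curv,c)}R^n(X;\Z)\to0 .
\end{equation}
Here the subscript $\R$ denotes the image in real cohomology.
The group $R^n(X;\Z)$ consists of the pairs of a closed $n$-form and an integral class which define the same class in real singular cohomology.
The proof uses only cochains, so it is valid in infinite dimensions.
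If $a$ is an integral cocycle and $\omega-a=\delta b$, then $b$ reduces to a character with curvature $\omega$ and class $[a]$.
If a character has zero curvature and class, then $b$ can be corrected by an integral cochain to become a cocycle.
Finally, a real cocycle gives the zero character exactly when it has integral periods.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Smooth singular homology}\label{app:homology}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Smooth and continuous singular chains have the same homology on any Fr\'echet manifold $M$.
We recall the usual Mayer-Vietoris argument (compare \cite[Ch.~V.9]{Br93}) in a form that needs no partitions of unity.

Call an open subset of $M$ \emph{good} if the comparison map is an isomorphism for it.
Barycentric subdivision and the prism construction preserve smooth chains.
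So smooth homology has Mayer-Vietoris sequences and is invariant under smooth homotopies.
Hence convex open sets in a chart are good, and $U\cup U'$ is good whenever $U$, $U'$ and $U\cap U'$ are.
Directed unions of good sets are good, because chains have compact support.
By induction on the number of sets, finite unions of convex open sets in one chart are good.
Therefore so are all open subsets of chart domains.
The same induction applies to finite unions of these, and $M$ is the directed union of such finite unions.

\end{document}
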